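# Short Range Scaling Law of the Unitary Fermi Gas With a Rigorous Remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ fermions with resonant contact interactions, half of each species, gather in a region of size $r$, their wave function scales as $r^\gamma$. We prove that $\gamma=\sqrt\xi\,(3N)^{4/3}/4+O(N\ln N)$, where $\xi$ is the Bertsch parameter. Equivalently, the Thomas-Fermi energy of the trapped unitary gas has relative error at most of order $N^{-1/3}\ln N$. The proof assumes no local density approximation, gradient expansion or superfluidity. It combines the separation of the center of mass with a negative correlation property of fermion pairs.

---

Atomic Fermi gases near a broad Feshbach resonance are described by a model with no interaction range. At infinite scattering length this model has no length scale, and its few-body and many-body properties become closely linked.

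One such link was found by Tan [1]. Let $\gamma(N/2,N/2)$ be the least exponent with which the wave function scales when $N/2$ equal-mass fermions of each of two species approach one point. Tan showed that their ground state energy in an isotropic harmonic trap is exactly
$$E=(\gamma+3N/2)\hbar\omega. \tag{1}$$
From the local density approximation he obtained $\gamma\approx\sqrt\xi\,(3N)^{4/3}/4-3N/2$, and he suggested a relative error of order $N^{-2/3}$. Here $\xi$, his $1+\beta$, is the energy of the uniform gas divided by that of the ideal gas.

The three-body exponent was calculated in [2], and Eq. (1) is now understood through conformal symmetry [3,4]. Superfluid effective field theory predicts corrections to $E$ of order $N^{2/3}$ and smaller [5,6], and these have also been studied for many flavors [7]. Such expansions do not bound the error in the microscopic model. On the rigorous side, stability was proved for the $N+1$ and $2+2$ systems in [8]. Goto [9] recently proved stability for all particle numbers and the existence of the thermodynamic limit. Error bounds for the local density approximation exist for Coulomb and smooth interactions [10], but we know of no published bound for the unitary gas.

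The main result of this paper is such a bound.

**Theorem.** *There is a constant $C$ such that, for all even $N\ge2$,*
$$\Big|\gamma(N/2,N/2)+\frac{3N}2-\frac{\sqrt\xi}{4}(3N)^{4/3}\Big|\le CN\ln N. \tag{2}$$
*Moreover, adding one pair changes $\gamma$ by $2\sqrt\xi\,(3N)^{1/3}+O(N^{1/6}\sqrt{\ln N})$.*

A rough count shows why cutting the cloud into boxes does not suffice. Boxes of relative size $l$ cost a surface energy $N/l$, and the variation of the potential across them costs $N^{4/3}l^2$. The best compromise is $N^{10/9}$.

We instead evolve a BCS state for an imaginary time $T$, as is done in Monte Carlo calculations [11]. We show that the resulting amplitude obeys Thomas-Fermi scaling with relative error $O(T^2)$. We then show that it determines the ground state energy with an error of order $1/T^2$, up to logarithms. Balancing the two errors gives Eq. (2).

The starting points are Lieb's spin reflection positivity [12] and a zero-temperature variant of the Lee-Yang theorem for fermions [13]. We prove that variant by a contraction of Lieb-Sokal type [14], and pass from zeros to negative correlations as in [15]. Our use of a sum rule to control a semiclassical limit is similar in spirit to Stubbe's one-body argument [16].

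We set $\hbar=m=\omega=1$. Let $H_0$ be the untrapped Hamiltonian and $q$ its quadratic form. Put $Q=\frac12\sum_i r_i^2$, $H=H_0+Q$ and $h=(p^2+r^2)/2$. As usual [3], $H_0$ is the continuum limit of the attractive Hubbard model at the two-body binding threshold. The Proposition at the end of the paper shows that this limit exists, is nonnegative, and is the Bethe-Peierls model. It also shows that the one-body density matrix $\varrho$ of either species obeys
$$\operatorname{Tr}\big[\chi\varrho\chi\,\mathbf 1(h>M)\big]\le C\sqrt{\langle N\rangle\langle H\rangle/M} \tag{3}$$
for $M\ge1$ and any real function $\chi(\mathbf r)$ with $|\chi|,|\nabla\chi|\le1$.

We use the standard symmetries of this model [3,17]. The center of mass separates, and $H_0$ scales as an inverse length squared. For real symmetric Lipschitz multipliers $F$,
$$q(F\psi)=\operatorname{Re}q(F^2\psi,\psi)+\tfrac12\|\psi\nabla F\|^2. \tag{4}$$
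The operators $H_0$, $Q$ and the dilation generator form the same SO(2,1) algebra as in the ideal gas, so that
$$e^{-TH}=e^{-aQ}e^{-tH_0}e^{-aQ},\qquad a=\tanh(T/2),\quad t=\sinh T. \tag{5}$$

We work with balanced states. Let $\hat n$ count pairs, let $E_n$ be the ground state energy of $n$ pairs, and put
$$P(\mu)=\max_n(\mu n-E_n).$$
Write $n(\mu)$ for the right derivative of $P$. By Eq. (3), $H$ has discrete spectrum in each sector. Since $\varrho\le1$, the choice $M=cn^{1/3}$ with small $c$ gives $E_n\ge c'n^{4/3}$. Hence $P(\mu)=O(\mu^4)$ and $n(\mu)=O(\mu^3)$.

For a real orbital $g$, let $b^\dagger(g)=c_\uparrow^\dagger(g)c_\downarrow^\dagger(g)$. For a real trace-class operator $\varphi=\sum_k\varphi_k|g_k\rangle\langle g_k|\ge0$, define
$$B^\dagger(\varphi)=\sum_k\varphi_k\,b^\dagger(g_k),\qquad |\varphi\rangle=e^{B^\dagger(\varphi)}|0\rangle .$$
Let $\Gamma(S)$ apply a real one-body operator $S$ to every particle.

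Following [12], we regard an $n$-pair state as an operator $W$ on the space of $n$ spinless fermions. The $n$-pair part of $|\varphi\rangle$ is then $\wedge^n\varphi$. We call a state *positive* if $W\ge0$ in every sector, and write $\Phi\preceq\Psi$ if $\Psi-\Phi$ is positive. Positive states have nonnegative scalar products.

The operators $b^\dagger$, $b$ and $\Gamma(S)$ act in the form $W\mapsto VWV^\dagger$, so they preserve positivity. By the Trotter formula on the lattice, $e^{-tH_0}$ is a strong limit of products of factors $\Gamma(S)$ and $1+s\,b^\dagger(g)b(g)$ with $s>0$. The same holds for $e^{-tH}$ by Eq. (5). Each sector therefore has a positive ground state, and this state overlaps $|\varphi\rangle$ whenever $\varphi>0$.

We call $e^{z_jB^\dagger(\varphi_j)}$ a *source* and $e^{z_jB(\varphi_j)}$ a *sink*. Let $\mathcal Z(z)$ be the vacuum expectation of any product of sources, sinks, and factors $\Gamma(S)$, $e^{-tH_0}$, $e^{-tH}$. Its Taylor coefficients are nonnegative, so at positive $z$ its normalized terms define a probability distribution for the degrees $k_j$. Put $y_j=k_j$ for a source and $y_j=-k_j$ for a sink. Particle conservation gives $\sum_jy_j=0$.

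**Lemma 1.** *$\mathcal Z\ne0$ when all $\operatorname{Re}z_j>0$. At positive $z$,*
$$\operatorname{Cov}(y_i,y_j)\le0\qquad(i\ne j). \tag{6}$$

*Proof.* First take a finite product of factors $1+zb^\dagger(g)$, $1+zb(g)$ and $\Gamma(S)$. Each maps a BCS state with complex symmetric pair matrix $Y$ to a multiple of another one. The respective maps are
$$Y\mapsto Y+zgg^T,\qquad Y\mapsto(Y^{-1}+zgg^T)^{-1},\qquad Y\mapsto SYS^T,$$
the second being extended by continuity to singular $Y$. All three preserve $\operatorname{Re}Y\ge0$. The only scalar factor is $1+z\,g^TYg$, from the second map, and it cannot vanish because $\operatorname{Re}(1/z)>0$.

Next we insert interactions. Suppose a product containing $(1+zb^\dagger)(1+z'b)$ has expectation
$$f(z,z')=f_0+f_1z+f_2z'+f_3zz'.$$
Replacing these two factors by $1+sb^\dagger b$ gives $f_0+sf_3$. For $\eta>0$, the roots of $x\mapsto f(\eta+x,\eta+x)$ lie in the open left half-plane. The product of two such roots is never negative, so $f(\eta,\eta)+sf_3\ne0$.

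Hurwitz's theorem in the remaining variables allows $\eta\to0$, since the expectation equals 1 when they all vanish. It also allows the Trotter limit, the continuum limit, and sources of infinite rank.

It suffices to prove Eq. (6) for the approximating polynomials. Put $z_j=\zeta_j$ for sources and $z_j=1/\zeta_j$ for sinks. The result is homogeneous of degree zero, so it has no zeros when all $\operatorname{Im}\zeta_j>0$. Clear the denominators to obtain a polynomial $f$. Factoring it in $\zeta_i$ shows that $\operatorname{Im}\partial_i\ln f\le0$ in this domain. Now displace a positive point by $i\eta$ in the variable $\zeta_j$ and by $i\eta^2$ in the others. As $\eta\to0$ we obtain $\partial_j\partial_i\ln f\le0$, which is Eq. (6). ∎

With one source and one sink, the approximating polynomials depend only on $z_1z_2$ and have only negative zeros. By Newton's inequalities, the coefficients $\langle\wedge^n\varphi|e^{-TH}|\wedge^n\varphi\rangle$ are log-concave in $n$. Letting $T\to\infty$ shows that $E_n$ is convex. Thus
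$$E_n=\max_\mu\,[\mu n-P(\mu)]. \tag{7}$$

Our central object is
$$\mathcal F_\epsilon(T,\ell)=\ln\langle\varphi|e^{\ell\hat n-TH}|\varphi\rangle,\qquad\varphi=e^{-\epsilon h}.$$
It is nonnegative and jointly convex in $T$ and $\ell$. We first show that it scales like the volume of the cloud.

**Lemma 2.** *Let $T$ be small, $\epsilon\le T^3$ and $1\le\lambda\le2$. There are $T'=(T/\lambda)[1+O(T^2)]$ and $\ell'=\ell+O(T^2)$ such that, uniformly in $\ell$,*
$$\mathcal F_{\epsilon/\lambda}(T',\ell')=\lambda^3[1+O(T^2)]\,\mathcal F_\epsilon(T,\ell). \tag{8}$$

*Proof.* Let $g_{\mathbf x}(\mathbf r)=e^{-\kappa|\mathbf r-\mathbf x|^2/2}$, and consider
$$\mathcal G=\ln\langle\phi|e^{-tH_0}|\phi\rangle,\qquad \phi=\sqrt z\,\kappa^3\!\int d^3x\,e^{-\beta x^2}|g_{\mathbf x}\rangle\langle g_{\mathbf x}|. \tag{9}$$
By scale invariance, $\mathcal G$ depends only on $\kappa t$, $\beta t$ and $z$.

Expanding both exponentials gives a probability distribution for $n$, the source positions $\mathbf x_1,\dots,\mathbf x_n$, and the sink positions $\mathbf x'_1,\dots,\mathbf x'_n$. Write $\mathbf S=\sum\mathbf x_i$, $\mathbf S'=\sum\mathbf x_i'$ and $\bar n=\mathbb En=z\partial_z\mathcal G$.

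All the orbitals have the same width, so the center of mass factors out. At fixed $n$ and fixed relative positions, the weight is proportional to
$$\exp\Big[-\frac\beta n(S^2+S'^2)-\frac{|\mathbf S-\mathbf S'|^2}{n\tau}\Big],\qquad\tau=t+\frac2\kappa .$$
With $\theta=\beta\tau/(2+\beta\tau)$, this gives the exact sum rules
$$\mathbb E|\mathbf S-\mathbf S'|^2=\frac{3\bar n}\beta\,\theta,\qquad 2\,\mathbb E\,\mathbf S\cdot\mathbf S'=\frac{3\bar n}{2\beta}(1-\theta). \tag{10}$$

Let $d\mathcal C(\mathbf x,\mathbf x')$ be the covariance of the source and sink densities. Divide the integral in Eq. (9) into cells, each with its own variable, and refine the cells. Lemma 1 gives $d\mathcal C\ge0$. Since $\sum_j y_j=0$, we also have
$$\operatorname{Var}\sum_jy_jf_j=-\frac12\sum_{i\ne j}\operatorname{Cov}(y_i,y_j)(f_i-f_j)^2 .$$
Every term on the right contributes nonnegatively. Keeping only the source-sink terms,
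$$0\le\int|\mathbf x-\mathbf x'|^2d\mathcal C\le\mathbb E|\mathbf S-\mathbf S'|^2. \tag{11}$$

Because $n$ counts both the sources and the sinks,
$$-\partial_\beta\bar n=\int(x^2+x'^2)\,d\mathcal C=2\,\mathbb E\,\mathbf S\cdot\mathbf S'+\int|\mathbf x-\mathbf x'|^2d\mathcal C .$$
Equations (10) and (11) now give $|\beta\partial_\beta\bar n+\frac32\bar n|\le\frac32\theta\bar n$. Integrating over $\ln z$, we obtain
$$\big|\partial_\beta\ln(\beta^{3/2}\mathcal G)\big|\le3\tau/4. \tag{12}$$

By Eq. (5) and Mehler's formula for $\varphi$, the function $\mathcal F_\epsilon(T,\ell)$ has the form (9), with
$$\kappa=\coth\frac\epsilon2+a,\qquad\frac{\beta\kappa}{\beta+\kappa}=\tanh\frac\epsilon2+a,\qquad z=\frac{e^\ell(1+\beta/\kappa)^3}{(2\pi^2\kappa\sinh\epsilon)^3}.$$
Up to factors $1+O(T^2)$, we thus have $\kappa t=2T/\epsilon$, $\beta t=T^2/2$ and $z=e^\ell/(2\pi)^6$. When $\epsilon$ is replaced by $\epsilon/\lambda$, choose $T'$ and $\ell'$ so that $\kappa t$ and $z$ stay exactly fixed. Then $\beta t$ is multiplied by $\lambda^{-2}[1+O(T^2)]$, and Eq. (12) gives Eq. (8). ∎

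We next relate $\mathcal F$ to the ground state. Fix a large $\mu$ and set
$$T_0=\sqrt{\ln\mu/\mu},\qquad D=64\ln\mu,\qquad d=16D/T_0 .$$
For $1\le\lambda\le2$, put $T=T_0/\lambda$, $\epsilon=\mu^{-8}/\lambda$, and
$$I_\lambda=\frac1D\int_0^D\big[\mathcal F_\epsilon(2T,2\mu T_0+w)-\mathcal F_\epsilon(T,\mu T_0+w)\big]\,dw .$$

Since $\|\wedge^n\varphi\|^2\le(\operatorname{Tr}\varphi^2)^n/n!$ and $\operatorname{Tr}\varphi\le\epsilon^{-3}$, we have
$$\mathcal F_\epsilon(T,\ell)\le1+TP\big((\ell-3\ln\epsilon)/T\big).$$
For times comparable to $T_0$ and $\ell=O(\mu T_0)$, this bound and convexity give
$$\mathcal F=O(T_0\mu^4),\qquad\partial_T\mathcal F=O(\mu^4),\qquad\partial_\ell\mathcal F=O(\mu^3). \tag{13}$$
These estimates absorb the small shifts of $T'$ and $\ell'$ in Lemma 2, and therefore
$$I_\lambda=\lambda^3I_1+O(T_0^3\mu^4). \tag{14}$$

**Lemma 3.** *If $\mu$ is large and $P$ is differentiable at $\nu=\lambda\mu$, then*
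$$0\le TP(\nu)-I_\lambda\le D\,[\,n(\nu+d)-n(\nu-d)+7\,]. \tag{15}$$

*Proof.* Let $K=H-\nu\hat n+P(\nu)\ge0$ and $f(t,w)=\ln\langle\varphi|e^{w\hat n-tK}|\varphi\rangle$. The middle member of Eq. (15) is the average of $f(T,w)-f(2T,w)\ge0$ over $0\le w\le D$. To bound it from above, we join the ground state to $|\varphi\rangle$ by a short path.

Let $\Psi$ be the normalized limit of $e^{-tK}|\varphi\rangle$ as $t\to\infty$. It is a positive ground state with $n_*=n(\nu)$ pairs. Let $\Pi=\mathbf 1(h\le1/\epsilon)$ and $\Psi'=\Gamma(\Pi)\Psi$. Equation (3) gives $\|\Psi-\Psi'\|^2=O(\mu^{-1/2})$. With $B=B(\varphi)$, define for $0\le s\le D$
$$L_s=e^{vB^\dagger}e^{uB}\Psi',\qquad u=\mu^{-57}e^s,\qquad v=\mu^{-57(1-s/D)},$$
$$G(s,s',w)=\ln\langle L_{s'}|e^{w\hat n-TK}|L_s\rangle,\qquad m=\partial_wG .$$

At the start of the path, $ue^{D/2}\|B\|=O(1/\mu)$, because $\|B\|\le\epsilon^{-3}$. Hence $e^{w(\hat n-n_*)/2}L_0=\Psi+o(1)$, and
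$$\ln\langle L_0|e^{w\hat n-tK}|L_0\rangle=wn_*+o(1)\qquad(|w|\le D,\ t\ge0). \tag{16}$$

To treat the end of the path, let $W_k=B^{n_*-k}\Psi'/(n_*-k)!$. This is a positive $k$-pair state supported on the range of $\Pi$, and $W_0>0$ is a number. From its definition,
$$\operatorname{Tr}(W_k\wedge^k\!\varphi)=\binom{n_*}kW_0 .$$
Using $\Pi\le e\varphi$ twice, we find
$$W_k\le(\operatorname{Tr}W_k)\wedge^k\!\Pi\le W_0(e^2n_*)^k\wedge^k\!\varphi .$$
At $s=D$ we have $u=\mu^7$ and $v=1$. Therefore
$$|\varphi\rangle\preceq\frac{L_D}{u^{n_*}W_0}\preceq(1+\eta)^{\hat n}|\varphi\rangle,\qquad\eta=\frac{e^2n_*}u=O(\mu^{-4}).$$
By positivity and Eq. (13),
$$\ln\langle L_D|e^{w\hat n-tK}|L_D\rangle=2\ln(u^{n_*}W_0)+f(t,w)+o(1) \tag{17}$$
for $t=T,2T$ and $|w|\le5D$.

Along the path, $e^G$ is a limit of positive multiples of amplitudes covered by Lemma 1. Let $y_1,y_2$ belong to the two factors in the ket, and $y_3,y_4$ to those in the bra. The number of pairs that propagate is $n_*+y_1+y_2=n_*-y_3-y_4$. Its variance is therefore
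$$\partial_wm=\sum_{i=1,2}\ \sum_{j=3,4}|\operatorname{Cov}(y_i,y_j)| .$$
Both $\ln u$ and $\ln v$ move with speed at most one, so
$$|\partial_s\partial_{s'}G|,\quad|\partial_sm|,\quad|\partial_{s'}m|\ \le\ \partial_wm. \tag{18}$$

The Cauchy-Schwarz inequality gives
$$2G(0,D,w)\le\ln\langle L_D|e^{w\hat n-2TK}|L_D\rangle+\ln\langle L_0|e^{w\hat n}|L_0\rangle .$$
Combining this with Eqs. (16)–(18),
$$\begin{aligned}f(T,w)-f(2T,w)&\le G(0,0,w)+G(D,D,w)-2G(0,D,w)+o(1)\\&\le\int_0^D\!\!\int_0^D\partial_wm\,ds\,ds'+o(1).\end{aligned} \tag{19}$$

It remains to bound the increase of $m$ with $w$. By Eq. (18), $m(s,s',w)$ lies between $m(D,D,w-2D)$ and $m(D,D,w+2D)$. Write $\mathcal N(\ell)=\partial_\ell\mathcal F_\epsilon(T,\ell)$. Convexity and Eq. (17) then give, for $0\le w\le D$,
$$\mathcal N(\nu T+w-3D)-1\le m(s,s',w)\le\mathcal N(\nu T+w+3D)+1. \tag{20}$$
Likewise, Eq. (16) gives $m(0,0,0)=n(\nu)+o(1)$.

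The same construction works, with the same $\epsilon$, $T$ and $D$, at points of differentiability $\nu_\pm$ chosen so that $7D\le\pm T(\nu_\pm-\nu)\le8D$. At these points Eq. (20), with $s=s'=w=0$, yields
$$\mathcal N(\nu T+4D)\le n(\nu+d)+2,\qquad\mathcal N(\nu T-4D)\ge n(\nu-d)-2 .$$
Returning to $\nu$, we conclude that
$$m(s,s',D)-m(s,s',0)\le n(\nu+d)-n(\nu-d)+6 .$$
Averaging Eq. (19) over $w$ proves Eq. (15). ∎

The last ingredient identifies the leading coefficient. No rate is needed for this step.

For a cube $\Lambda$, let $P_\Lambda(\mu)$ be the supremum of $\langle\mu\hat n-H_0\rangle$ over states supported inside $\Lambda$. Placing states side by side shows that $P_\Lambda/|\Lambda|$ tends to its supremum $\mathfrak p(\mu)$ as the cube grows. This is the pressure of the uniform gas. Scale invariance fixes its form, which defines $\xi$ in the usual way:
$$\mathfrak p(\mu)=\frac{\mu_+^{5/2}}{15\pi^2\xi^{3/2}},\qquad\int\mathfrak p(\mu-r^2)\,d^3r=\frac{\mu^4}{192\,\xi^{3/2}}\equiv A\mu^4 .$$

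**Lemma 4.** *$P(\mu)/\mu^4\to A$, and $0<\xi\le1$.*

*Proof.* Cover the ball of radius $2\sqrt\mu$ by finitely many disjoint cubes $\Lambda_j$ of side $l\sqrt\mu$. Let $\Lambda_0$ be the rest of space. We take $\mu\to\infty$ and then $l\to0$.

Trial states in the cubes give $\liminf P/\mu^4\ge A$. In particular $\xi>0$, because $P=O(\mu^4)$. Comparison with the ideal gas gives $\xi\le1$.

For the converse, take $T=\mu^{-2/3}$ and $\epsilon=\mu^{-8}$, and assume without loss that $P$ is differentiable at $\mu$. The state $\Psi'$ of Lemma 3 satisfies $\Psi'\preceq e^{n_*}\wedge^{n_*}\!\varphi$. Hence
$$TP(\mu)\le\mathcal F_\epsilon(T,\mu T+2)+o(1).$$

Write $\varphi$ as a mixture of Gaussians, as in Eq. (9), and let $\varphi_j$ be the part with centers in $\Lambda_j$. By Eq. (6), mixed derivatives of $\ln\mathcal Z$ in distinct sources are nonpositive. Since $\ln\mathcal Z=0$ without sources, it is subadditive in the $\varphi_j$.

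Put $\mu'=\mu+(2-6\ln\epsilon)/T=\mu[1+o(1)]$, $K'=H-\mu'\hat n$, and $\Phi_j=e^{-TK'}|\epsilon^3\varphi_j\rangle$. The rescaled BCS states have norm at most $\sqrt e$, while $\|\Phi_j\|\ge1$. Subadditivity, Cauchy-Schwarz and convexity in time give
$$TP(\mu)\le\sum_j\ln\|\Phi_j\|+O(1)\le-T\sum_j\langle K'\rangle_j+O(1), \tag{21}$$
where the expectations are normalized. By the spectral theorem, $\|K'\Phi_j\|/\|\Phi_j\|\le P(\mu')+C/T=O(\mu^4)$. Since $E_n\ge c'n^{4/3}$, it follows that $\langle H\rangle_j$ and $\langle\hat n\rangle_j$ are $O(\mu^4)$.

We claim that $\Phi_j$ is concentrated near $\Lambda_j$. Let $Y$ be its one-pair component, regarded as a positive operator. For a real unit vector $g$, let $b=b(g)$, and insert $(1+zb^\dagger)(1+z'b)$ between $\langle\Phi_j|$ and $|\Phi_j\rangle$. By Eq. (6), $\partial_{z'}\ln\mathcal Z$ can only increase when the sink in the bra is switched off. At $z'=0$ this says
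$$\langle(1+zb^\dagger)b\rangle_j\le(g^TYg)\,\langle1+zb^\dagger\rangle_j .$$
Taking $z=0$ and $z\to\infty$ gives $\langle b^\dagger b\rangle_j\le(g^TYg)^2$.

Let $n_g$ be the occupation of $g$. For a normalized positive state, Cauchy-Schwarz gives
$$\operatorname{Tr}(W^2n_g)\le[\operatorname{Tr}(Wn_gWn_g)]^{1/2}=\langle b^\dagger b\rangle^{1/2}.$$
Thus $\varrho\le Y$.

Let $\chi$ rise from 0 to 1 between distances 2 and 3 from $\Lambda_j$. Equation (4) implies $\|e^Fe^{-TH}e^{-F}\|\le e^{T\|\nabla F\|_\infty^2/2}$. Use this in the one-pair sector with $F=T^{-1}\min\{\operatorname{dist}(\mathbf r_1,\Lambda_j),2\}$. The Gaussians have width of order $\sqrt\epsilon\ll T$, so
$$\|\chi Y\|_{\rm HS}\le Ce^{\mu'T-3/(2T)} .$$
This is smaller than any power of $1/\mu$.

Now split $\operatorname{Tr}\chi\varrho\chi$ at $h=M=\mu^{40}$. Use $\varrho\le Y$ on the $O(M^3)$ lower modes and Eq. (3) on the rest. The result is $\operatorname{Tr}\chi\varrho\chi=O(\mu^{-16})$, which proves the claim.

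Finally, multiply the normalized $\Phi_j$ by a product of one-body cutoffs that fall from 1 to 0 between distances 3 and 4 from $\Lambda_j$. By Eq. (4) and the bound on $K'\Phi_j$, this changes $\langle K'\rangle_j$ by $o(1)$. If $\Lambda_j^+$ is the cube enlarged by 5 on each side, then
$$-\langle K'\rangle_j\le|\Lambda_j^+|\ \mathfrak p\big(\mu'-\min\nolimits_{\Lambda_j^+}r^2\big)+o(1).$$
The region $\Lambda_0$ contributes at most $o(1)$, because $r^2>\mu'$ near it and $H_0\ge0$. Equation (21) becomes a Riemann sum, and $\limsup P/\mu^4\le A$. ∎

*Proof of the Theorem.* Define
$$\rho(\mu)=\sup_{\nu\ge\mu}\big|P(\nu)/\nu^4-A\big|,$$
which tends to zero by Lemma 4. Let $\mu\le\nu\le2\mu$ and $d\le\Delta\le\mu/4$. Convexity of $P$ bounds its derivative by difference quotients with step $\Delta$, so
$$n(\nu+d)-n(\nu-d)\le C\big[\mu^2\Delta+\mu^4\rho(\mu/2)/\Delta\big].$$
Choose $\Delta=d+\mu\sqrt{\rho(\mu/2)}$, and note that $d$ is a constant times $\mu T_0$. Equations (14) and (15), with $\lambda=1$ and $\lambda=2$, give
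$$\Big|\frac{P(2\mu)}{(2\mu)^4}-\frac{P(\mu)}{\mu^4}\Big|\le C\big[T_0^2+T_0\sqrt{\rho(\mu/2)}\,\big].$$
By continuity of $P$, this holds for every large $\mu$.

Summing over successive doublings bounds $\rho(\mu)$ by the same right side, with a larger constant. Hence the ratios $x_k=\rho/T_0^2$ at $\mu=2^k$ satisfy $x_k\le C(1+\sqrt{x_{k-1}})$, and they are bounded. We have shown that
$$P(\mu)=\frac{\mu^4}{192\,\xi^{3/2}}+O(\mu^3\ln\mu).$$

The maximum in Eq. (7) is then attained at $\mu$ of order $n^{1/3}$, which gives
$$E_n=\frac{\sqrt\xi}4(6n)^{4/3}+O(n\ln n).$$
With $N=2n$ and Eq. (1), this is Eq. (2).

By convexity, $E_{n+1}-E_n$ lies between $(E_n-E_{n-k})/k$ and $(E_{n+k}-E_n)/k$. Taking $k$ of order $n^{5/6}\sqrt{\ln n}$ gives the second assertion. ∎

The Theorem does not reach the remainder $O(N^{2/3})$ expected from [1,5]. Its error exceeds the term $3N/2$ by a logarithm, so it does not determine the coefficient of $N$ in $\gamma$. We have not evaluated the constant $C$. Equal masses and equal populations are essential to the argument, since Lemma 1 relies on them.

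We close with the facts about the continuum limit that were used above. Let $q^\delta$ be the form of the Hubbard model with spacing $\delta$, kinetic energy $-\Delta_\delta/2$, and attraction $U$ at the two-body threshold. Lattice functions are regarded as step functions. Inequality (23) below is a variational counterpart of the reduction to two bodies in [9].

**Proposition.** *For all particle numbers, the lattice semigroups converge strongly as $\delta\to0$. The limiting form $q\ge0$ is the closure of the Bethe-Peierls form on functions that vanish near triple collisions. It satisfies Eq. (3).*

*Proof.* Consider first one particle of each species, with dispersion $e(\mathbf p)$ and wave function $\alpha$. Write
$$\alpha=\alpha_{\rm reg}+\frac{\zeta(\mathbf p_1+\mathbf p_2)}{e_1+e_2+\kappa^2},$$
where $\zeta$ is the coupling times the amplitude at contact. Completing the square gives
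$$q_2^\delta(\alpha)+\kappa^2\|\alpha\|^2=\int(e_1+e_2+\kappa^2)|\alpha_{\rm reg}|^2+\int\tau_\kappa|\zeta|^2,$$
$$\tau_\kappa(\mathbf P)=\int\frac{d^3p}{(2\pi)^3}\Big[\frac1{2e(\mathbf p)}-\frac1{e(\mathbf p)+e(\mathbf P-\mathbf p)+\kappa^2}\Big].$$
Convexity of $1/x$ gives $\tau_\kappa(\mathbf P)\ge\tau_\kappa(0)\ge c\kappa$ for $\kappa\delta\le1$. As $\delta\to0$, $\tau_\kappa\to\sqrt{P^2/4+\kappa^2}/4\pi$. The interaction has rank one at each $\mathbf P$, so the resolvent converges to that of the Bethe-Peierls form $q_2$. We also obtain $q_2^\delta\ge0$ and
$$\|\mathbf 1(p_1>k)\,\alpha\|^2\le\frac C{\kappa k}\big[q_2^\delta(\alpha)+\kappa^2\|\alpha\|^2\big], \tag{22}$$
both on the lattice and in the limit.

For a normalized state with any particle numbers, we claim that
$$q^\delta(\psi)\ge\tfrac12\big[q_2^\delta(\sqrt{\varrho_\uparrow})+q_2^\delta(\sqrt{\varrho_\downarrow})\big]. \tag{23}$$
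The energy of a state $W$ is at least the mean energy of the positive states $(WW^\dagger)^{1/2}$ and $(W^\dagger W)^{1/2}$ [9, Prop. 2.2]. So we may assume $W\ge0$.

Fix a site $x$ with $c_xWc_x^\dagger\ne0$, and let $X$ be this operator normalized in Hilbert-Schmidt norm. The matrix $J_{yz}=\operatorname{Tr}(Xc_yWc_z^\dagger)$ is positive, and
$$|\langle f,Jg\rangle|\le\|c(f)W\|_{\rm HS}\|g\|=\langle f,\varrho f\rangle^{1/2}\|g\| .$$
Hence $J^2\le\varrho$, and so $J\le\sqrt\varrho$. Since $J_{xx}^2=\langle n_{x\uparrow}n_{x\downarrow}\rangle$, the attraction in $W$ is no stronger than in the pair state $\sqrt\varrho$. The kinetic energies agree, which proves Eq. (23).

Every sequence $\delta\to0$ has a subsequence along which $q^\delta$ Γ-converges to a closed quadratic form $q\ge0$ [19]. Equation (23) passes to the limit, because $\sqrt\varrho$ depends continuously on $\psi$. For symmetric partitions $\sum\chi_i^2=1$, discrete or continuous, the lattice localization formula passes to the limit as
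$$\sum_iq(\chi_i\psi)\le q(\psi)+\tfrac12\sum_i\|\psi\nabla\chi_i\|^2. \tag{24}$$
By Eqs. (22) and (23), sequences of bounded norm and energy are locally compact in $L^2$. Together with localization at infinity, this makes $q$ a Mosco limit, which implies strong convergence of the semigroups [19].

We show that $q$ is independent of the subsequence by induction on the total number $N\ge3$. A resonant pair in a trap of frequency $\omega$ has ground state energy $2\omega$ [18]. Equation (23) therefore gives, for every $\omega$ and $\mathbf x$,
$$q+\tfrac12\omega^2\sum_i|\mathbf r_i-\mathbf x|^2\ge N\omega .$$
Localize the center of mass $\mathbf X$ with $\chi_{\mathbf x}^2\propto e^{-N\omega|\mathbf X-\mathbf x|^2}$. This costs $3\omega/2$. With $R$ the hyperradius, we obtain $q+\frac12\omega^2R^2\ge\frac32\omega$.

Next localize in $\omega$, using $\chi_\omega^2=\sqrt{y/\pi}\,e^{-y}$ with $y=\omega(R^2+\eta)$ and measure $d\omega/\omega$. Equation (24) gives $q\ge(\frac34-\frac38-\frac14)/(R^2+\eta)$, and hence
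$$q\ge1/(8R^2).$$
Cutoffs that remove small and large $R$ are therefore uniformly bounded in the form norm. It follows that functions supported in shells $0<c\le R\le C$ form a core.

Near a configuration with $R>0$, the particles split into at least two clusters of coinciding positions. In a small enough neighborhood these clusters do not interact, and exchanges between clusters map the neighborhood to disjoint ones. By localization, a sequence realizing the Γ-limit can be confined near the support of its limit at no cost. On functions supported in such a neighborhood and its images, $q$ is therefore the sum of the cluster forms, which are unique by induction. Functions with separated supports are $q$-orthogonal.

A fine partition of unity now determines $q$ on the core. So the full limit exists, and iterating the cluster decomposition identifies it as stated.

To prove Eq. (3), work in one sector and take $\alpha=\sqrt\varrho$ and $\kappa^2=\langle H\rangle/N\ge1$. The case $M<\kappa^2$ is trivial. Otherwise, split $\alpha$ smoothly at $p_1=\sqrt M$. By Eqs. (22) and (23), the high part has squared norm at most $CN\kappa/\sqrt M$. The low part has $h$-expectation at most $CN\kappa\sqrt M$, and so its component with $h>M$ obeys the same bound as the high part. Both estimates survive multiplication by $\chi$. Cauchy-Schwarz extends the result to superpositions of sectors. ∎

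---

[1] S. Tan, arXiv:cond-mat/0412764.

[2] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[3] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006); Y. Castin and F. Werner, arXiv:1103.2851.

[4] Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[5] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

[6] S. Hellerman and I. Swanson, arXiv:2010.07967.

[7] S. R. Beane, A. Le Borgne, D. Orlando, S. Reffert, and M. Schwick, arXiv:2611.08580.

[8] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); arXiv:1801.07925.

[9] Y. Goto, arXiv:2612.22150.

[10] M. Lewin, E. H. Lieb, and R. Seiringer, arXiv:1903.04046; N. Mietzsch, arXiv:2004.12746.

[11] J. Carlson, S. Gandolfi, K. E. Schmidt, and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[12] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[13] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.

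[14] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[15] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[16] J. Stubbe, J. Eur. Math. Soc. **12**, 1347 (2010).

[17] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997); Y. Castin, arXiv:cond-mat/0406020.

[18] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[19] G. Dal Maso, *An Introduction to Γ-Convergence* (Birkhäuser, 1993); U. Mosco, J. Funct. Anal. **123**, 368 (1994).
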